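\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\av}{\mathsf{av}}
\newcommand{\Cot}{\mathsf{Cot}}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{{\bf A metric dichotomy for average distortion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a metric space that does not contain every finite metric space with distortion arbitrarily close to $1$. We prove that Lipschitz maps $f:\ell_\infty^k\to X$ concentrate independently of the dimension: if $\eta,\eta'$ are independent vectors with i.i.d.\ standard exponential coordinates, then
\[
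\E\, d(f(\eta),f(\eta'))^2\le C_X^2\,\|f\|_{\Lip}^2\,.
\]
A discrete form of this estimate shows that an explicit finite subset of $\ell_\infty^k$ has average distortion at least $c_X\log k$ in $X$. Thus the dichotomy between universality and unbounded distortion, due to Matou\v{s}ek and to Mendel and Naor, holds for average distortion as well. The rate $\log k$ is optimal.

For Hadamard targets we obtain the lower bound $c\,\theta(\log k)^\theta$ for the $\theta$-snowflake of $\ell_\infty^k$. We also construct weighted Cayley graphs of unbounded degree whose typical distances diverge and which have a uniform spectral gap with respect to all Hadamard spaces.
\end{abstract}

\section{Introduction}

Let $X$ be a metric space with metric $d$, and let $(M,d_M)$ be a finite metric space with at least two points. The distortion of an injective map $f:M\to X$ is $\|f\|_{\Lip}\|f^{-1}\|_{\Lip}$. Call $X$ {\em universal} if every finite metric space embeds into it with distortion arbitrarily close to $1$. For example, a Banach space is universal exactly when it does not have finite cotype \cite{MP76,Rib76}. Matou\v{s}ek \cite{Mat92} showed that a non-universal space cannot contain all finite metric spaces even with bounded distortion. Answering a question from \cite{ALN+12}, Mendel and Naor \cite{MN08} proved that some $n$-point spaces then require distortion $\Omega((\log n)^{\alpha})$, where $\alpha>0$ depends on $X$. See \cite{Men07} for a survey.

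A much weaker requirement, studied systematically by Rabinovich \cite{Rab08}, is that a Lipschitz map should preserve only the average distance. For $1\le p\le 2$, the $p$-average distortion of $M$ in $X$ is
\[
\av_p(M,X)=\inf_f\ \|f\|_{\Lip}\left(\frac{\sum_{x,y\in M}d_M(x,y)^p}{\sum_{x,y\in M}d(f(x),f(y))^p}\right)^{1/p},
\]
where the infimum is over non-constant maps $f:M\to X$. Can a non-universal space contain all finite metric spaces with bounded average distortion?

The hard instances of \cite{MN08} do not decide this. They are grids with the $\ell_\infty$ metric, and projecting a grid onto one coordinate already preserves its average distance up to a constant factor. The usual lower bounds come instead from expanders \cite{LLR95,Mat97,Laf09,MN14}, and need a nonlinear spectral gap with respect to $X$. But some expanders embed into Hadamard (complete $\mathrm{CAT}(0)$) spaces \cite{Kon12}. Moreover, the recent preprint \cite{CU26} constructs a coarsely universal Banach space of finite cotype, and no sequence of bounded-degree graphs can be an expander with respect to such a space.

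We show that the answer is nevertheless negative for every $X$. For $k\ge 2$, put
\[
M_k=\{\log 1,\log 2,\ldots,\log (k^3)\}^k\subseteq \ell_\infty^k\,.
\]

\begin{theorem}\label{thm:main}
If the metric space $X$ is not universal, then there is a constant $c_X>0$ such that for all $k\ge2$ and $1\le p\le 2$,
\[
\av_p(M_k,X)\ge c_X\log k\,.
\]
\end{theorem}

In particular, $\sup_M\av_p(M,X)$ equals $1$ if $X$ is universal and is infinite otherwise. The target affects only the constant in Theorem \ref{thm:main}, and the dependence on $k$ cannot be improved. Indeed, for $s>2$ the space $\ell_s$ embeds into Hilbert space with $2$-average distortion $O(s)$ \cite{Nao14} (see also \cite[\S1]{Nao21}). Taking $s=2+\log k$ and using Dvoretzky's theorem, we find that every infinite-dimensional Banach space $X$ of finite cotype satisfies
\[
\sup\{\av_2(M,X): M\subseteq\ell_\infty^k\text{ finite}\}\asymp_X\log k\,.
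\]

Theorem \ref{thm:main} is a consequence of a concentration inequality. Here and below, $\eta$ and $\eta'$ are independent random vectors in $[0,\infty)^k$ with i.i.d.\ standard exponential coordinates, and maps into $X$ are assumed to be Borel with separable range.

\begin{theorem}\label{thm:conc}
If $X$ is not universal, then there is a constant $C_X$ with the following property. For all $k\ge2$ and $L>0$, every map $f:[0,\infty)^k\to X$ such that $d(f(x),f(y))\le L\,(\|x-y\|_\infty+1/k)$ for all $x,y$ satisfies
\[
\E\, d(f(\eta),f(\eta'))^2\le C_X^2L^2\,.
\]
\end{theorem}

For comparison, $\|\eta-\eta'\|_\infty$ is typically of order $\log k$. The term $1/k$ allows us to treat maps that are defined only on a finite set.

\medskip
\noindent
{\bf Comments on the proof.}
For Lipschitz maps into a Banach space of finite cotype, an estimate of this kind can be derived from two classical tools: the Maurey--Pisier rotation between two independent Gaussian vectors \cite{Pis86}, and the comparison of random sums with Rademacher sums \cite{MP76}. That argument differentiates $f$ and uses the linear structure of the target, so it is not available here.

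What a non-universal metric space does provide is the metric cotype inequality of \cite{MN08}. It says that if $n$ motions can be performed simultaneously at unit speed, then on average a Lipschitz map contracts each of them by a power of $n$. This concerns very special pairs of points, whereas we must control an independent pair.

To connect the two, we use the fact that only an exponentially small fraction of the coordinates of $\eta$ have far to travel on the way to $\eta'$. We interpolate by steps of bounded length, where the $r$-th step moves only about $2^{-r}k$ coordinates. That step is one of about $2^r$ interchangeable motions, so its cost is exponentially small in $r$. For a bound that does not depend on $k$, the motions must be exactly interchangeable in law. We arrange this by passing to the Gumbel distribution, whose stability under maxima plays the role of Gaussian rotation invariance.

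\medskip

In Section \ref{sec:hadamard} we combine these ideas with the sharp cotype inequality of Eskenazis, Mendel and Naor \cite{EMN19}. Write $M^\theta$ for the snowflake $(M,d_M^\theta)$.

\begin{theorem}\label{thm:snow}
There is a universal constant $c>0$ such that for every Hadamard space $X$ and all $0<\theta\le1$, $k\ge2$ and $1\le p\le2$,
\[
\av_p(M_k^\theta,X)\ge c\,\theta\,(\log k)^\theta\,.
\]
\end{theorem}

Naor's average John theorem \cite{Nao21} embeds the $\frac12$-snowflake of any $k$-dimensional normed space into Hilbert space with $2$-average distortion $O(\sqrt{\log k})$. By Theorem \ref{thm:snow}, no Hadamard target improves this bound. We also construct Cayley graphs with diverging typical distances and a uniform spectral gap with respect to all Hadamard spaces (Theorem \ref{thm:cayley}). This strengthens the theorem of \cite{EMN19} that Hadamard spaces are not coarsely universal.

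\medskip

Two questions are left open. Since $|M_k|=k^{3k}$, Theorem \ref{thm:main} gives only $\Omega(\log\log n)$ in terms of the number of points $n$, and we do not know whether this is optimal for some $X$. Also, the graphs in Theorem \ref{thm:cayley} have unbounded degree. They therefore do not answer the questions of \cite{MN15,EMN19} about bounded-degree expanders and spaces of bounded geometry.

\section{Average distortion in non-universal spaces}

Fix a metric space $(X,d)$ and an integer $k\ge2$. For $n\ge1$, an even integer $m\ge2$ and $A>0$, we say that $X$ satisfies $\Cot(n,m,A)$ if every map $\varphi:\Z_{2m}^n\to X$ obeys
\begin{equation}\label{eq:cot}
\frac1n\sum_{v=1}^n\E_x\, d(\varphi(x),\varphi(x+me_v))^2\le A^2\max_{x\in\Z_{2m}^n,\ \e\in\{\pm1\}^n}d(\varphi(x),\varphi(x+\e))^2\,,
\end{equation}
where $\E_x$ is the uniform average over $\Z_{2m}^n$. This property is unchanged if $d$ is multiplied by a positive constant.

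A {\em Gumbel vector} is a random vector in $\R^k$ whose coordinates are i.i.d.\ with distribution function $\exp(-e^{-t})$. Given a finite set $I$, independent Gumbel vectors $\{G_s:s\in I\}$ and a probability vector $w$ on $I$, define
\[
Y(w)=\max_{s\in I}\,(G_s+\log w_s)\,.
\]
The maximum and the addition of scalars are taken coordinatewise, and $\log0=-\infty$. We will use three elementary facts:
\begin{enumerate}
\item[(G1)] $Y(w)$ is a Gumbel vector, because $\prod_s\exp(-w_se^{-t})=\exp(-e^{-t})$.
\item[(G2)] If $w$ and $w'$ have the same support, then $\|Y(w)-Y(w')\|_\infty\le\max_{s:\,w_s>0}|\log w_s-\log w'_s|$.
\item[(G3)] If $\xi,\xi'$ are independent Gumbel vectors and $t\ge0$, then $\E\max_{i\le k}(\xi_i-\xi_i'-t)_+^2\le 2ke^{-t}$. This follows by integrating the bound $\pr(\xi_i-\xi_i'>u)=(1+e^u)^{-1}\le e^{-u}$.
\end{enumerate}

Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing. We say that a map $F$ from a subset of $\R^k$ to $X$ has {\em modulus} $\omega$ if $d(F(x),F(y))\le\omega(\|x-y\|_\infty)$ for all $x,y$. Given $F:\R^k\to X$ and random vectors $U,V$, write
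\[
\D(U,V)=\left(\E\,d(F(U),F(V))^2\right)^{1/2}.
\]
This quantity satisfies the triangle inequality and depends only on the joint law of $(U,V)$.

Our first lemma bounds the cost of exchanging two small weights.

\begin{lemma}\label{lem:swap}
Let $w$ be a probability vector, and let $w'$ be obtained from $w$ by exchanging two entries with values $0<a\le b$. Suppose that $X$ satisfies $\Cot(n,m,A)$ with $n(a+b)\le1$. If $F:\R^k\to X$ has modulus $\omega$, then
\[
\D(Y(w),Y(w'))\le\sqrt2\,A\,\omega\!\left(\frac{4\log(b/a)}{m}\right).
\]
\end{lemma}

\begin{proof}
Use (G1) to merge the entries that are not exchanged. The pair $(Y(w),Y(w'))$ then has the same law as
\[
\Big(\max\{G+\log a,\ G'+\log b,\ G''+\log c\},\ \ \max\{G+\log b,\ G'+\log a,\ G''+\log c\}\Big),
\]
where $c=1-a-b$ and $G,G',G''$ are independent Gumbel vectors. Hence the number $\Delta=\D(Y(w),Y(w'))$ is the same for every probability vector, on any index set, in which two entries with values $a$ and $b$ are exchanged.

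We now place $n$ such exchanges side by side. Define $\psi:\Z_{2m}\to[-1,1]$ by
\[
\psi(j)=\min\{1,\ 3-4j/m\}\quad(0\le j<m),\qquad \psi(j+m)=-\psi(j)\,.
\]
Then $|\psi(j+1)-\psi(j)|\le4/m$ for all $j$, and $|\psi|=1$ on at least half of $\Z_{2m}$. Put $\Lambda=\log(b/a)$. For $x\in\Z_{2m}^n$, define a probability vector $W(x)$ on $I=\{0\}\cup(\{1,\ldots,n\}\times\{+,-\})$ by
\[
W(x)_0=1-n(a+b),\qquad W(x)_{(v,\pm)}=\frac{a+b}{1+e^{\mp\Lambda\psi(x_v)}}\,.
\]
Using the same Gumbel vectors for all $x$, set $\varphi(x)=F(Y(W(x)))$.

The function $t\mapsto\log(1+e^t)$ is $1$-Lipschitz. Thus (G2) shows that for every realization of the Gumbel vectors, and all $x$ and $\e\in\{\pm1\}^n$,
\[
d(\varphi(x),\varphi(x+\e))\le\omega(4\Lambda/m)\,.
\]
On the other hand, if $|\psi(x_v)|=1$, then the entries $(v,+)$ and $(v,-)$ of $W(x)$ are $a$ and $b$ in some order, and $W(x+me_v)$ is obtained by exchanging them. For such $x$ and $v$, the expectation of $d(\varphi(x),\varphi(x+me_v))^2$ over the Gumbel vectors equals $\Delta^2$. Applying \eqref{eq:cot} to $\varphi$ and taking expectations gives $\frac12\Delta^2\le A^2\omega(4\Lambda/m)^2$.
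\end{proof}

Next we join two independent vectors by a sequence of exchanges with geometrically decreasing weights.

\begin{lemma}\label{lem:chain}
Let $R=\lceil\log_2k\rceil$. Suppose that for each $1\le r\le R$, the space $X$ satisfies $\Cot(n_r,m_r,A_r)$ with $n_r\le2^{r-1}$. If $f:[0,\infty)^k\to X$ has modulus $\omega$, where $\omega(t)\le1+t$ for all $t\ge 0$, then
\begin{equation}\label{eq:chain}
\left(\E\,d(f(\eta),f(\eta'))^2\right)^{1/2}\le6+3\sum_{r=1}^RA_r\,\omega(3/m_r)\,.
\end{equation}
\end{lemma}

\begin{proof}
The function $T(t)=-\log(1-\exp(-e^{-t}))$ maps the Gumbel law to the standard exponential law. It is $1$-Lipschitz, since $T'(t)=u/(e^u-1)$ with $u=e^{-t}$. Applying $T$ in each coordinate, we obtain a map $F=f\circ T$ on $\R^k$ with modulus $\omega$. The left-hand side of \eqref{eq:chain} equals $\D(\xi,\xi')$ for any two independent Gumbel vectors $\xi,\xi'$.

Take $I=\{0,1,\ldots,R+1\}$. For $0\le r\le R$, define the probability vector $w^r$ by
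\[
w^r_0=2^{-r-1},\qquad
w^r_s=\begin{cases}2^{-s}&\text{if }1\le s\le r,\\ 2^{-s-1}&\text{if }r<s\le R,\end{cases}
\qquad w^r_{R+1}=2^{-R-1}\,.
\]
Also define $w^*$ by $w^*_0=0$ and $w^*_s=2w^0_s$ for $s\ge1$. Let $\xi=G_0$ and $\xi'=Y(w^*)$. By (G1), these are independent Gumbel vectors. The vector
\[
Y(w^0)=\max\{\xi,\xi'\}-\log2
\]
is a symmetric function of them, so $\D(\xi,Y(w^0))=\D(\xi',Y(w^0))$. Therefore
\begin{equation}\label{eq:tele}
\D(\xi,\xi')\le2\,\D(Y(w^0),\xi')\le2\sum_{r=1}^R\D(Y(w^{r-1}),Y(w^r))+2\,\D(Y(w^R),\xi')\,.
\end{equation}

The vector $w^r$ is obtained from $w^{r-1}$ by exchanging the entries with indices $0$ and $r$, whose values are $b=2^{-r}$ and $a=2^{-r-1}$. Since $n_r(a+b)\le\frac34$ and $4\log2\le3$, Lemma \ref{lem:swap} gives
\begin{equation}\label{eq:step}
\D(Y(w^{r-1}),Y(w^r))\le\sqrt2\,A_r\,\omega(3/m_r)\,.
\end{equation}

For the last term of \eqref{eq:tele}, note that $\frac12w^*_s\le w^R_s\le w^*_s$ for $s\ge1$. Hence, coordinatewise,
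\[
-\log2\le Y(w^R)-\xi'\le\big(\xi-\xi'-(R+1)\log2\big)_+\,.
\]
By (G3) and the assumption $\omega(t)\le1+t$,
\[
\D(Y(w^R),\xi')\le1+\log2+(k2^{-R})^{1/2}\le3\,.
\]
Substituting this and \eqref{eq:step} into \eqref{eq:tele} proves \eqref{eq:chain}.
\end{proof}

To apply Lemma \ref{lem:chain}, we need cotype inequalities for an arbitrary non-universal space. The next lemma and the method of its proof are due to Mendel and Naor \cite[\S6]{MN08}. Since our formulation is slightly different, we give the argument in full.

\begin{lemma}\label{lem:MN}
If $X$ is not universal, then there are an integer $q=2^\beta\ge4$ and a number $0<\lambda<1$ such that $X$ satisfies $\Cot(q^j,2q^j,2(\lambda q)^j)$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Every finite metric space is isometric to a subset of some $\ell_\infty^n$. After scaling and rounding, it therefore embeds with distortion tending to $1$, as $q=2^\beta\to\infty$, into the grid
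\[
Q=\{0,2,4,\ldots,q/2\}^q\subseteq\ell_\infty^q\,.
\]
Since $X$ is not universal, we may fix $q=2^\beta\ge4$ such that $Q$ does not embed into $X$ with distortion arbitrarily close to $1$.

For a finite abelian group $\Gamma$ and a map $\varphi:\Gamma\to X$, put
\[
\rho(t)=\left(\E_{z\in\Gamma}\,d(\varphi(z),\varphi(z+t))^2\right)^{1/2}.
\]
The function $\rho$ is even and subadditive. We claim that there is a $0<\lambda<1$ such that for all $\Gamma$, $\varphi$ and $t_1,\ldots,t_q\in\Gamma$,
\begin{equation}\label{eq:base}
\frac1q\sum_{i=1}^q\rho(qt_i)^2\le(\lambda q)^2\ \E_{\e\in\{\pm1\}^q}\ \rho\Big(\sum_{i=1}^q\e_it_i\Big)^2.
\end{equation}

Assume this for the moment. We show by induction on $j$ that every family $\{t_v:v\in\{1,\ldots,q\}^j\}$ in $\Gamma$ satisfies
\begin{equation}\label{eq:iter}
q^{-j}\sum_v\rho(q^jt_v)^2\le(\lambda q)^{2j}\max_{\e_v=\pm1}\rho\Big(\sum_v\e_vt_v\Big)^2.
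\end{equation}
The case $j=0$ is immediate. For $j\ge1$, write $v=(i,v')$. For each $v'$, apply \eqref{eq:base} to the $q$ elements $q^{j-1}t_{(i,v')}$, and then average over $v'$. This bounds the left-hand side of \eqref{eq:iter} by
\[
(\lambda q)^2\ \E_{\e\in\{\pm1\}^q}\ q^{-(j-1)}\sum_{v'}\rho\Big(q^{j-1}\sum_i\e_it_{(i,v')}\Big)^2.
\]
For each $\e$, the inductive hypothesis applied to the family $\{\sum_i\e_it_{(i,v')}\}_{v'}$ now gives \eqref{eq:iter}. To obtain the lemma, take $n=q^j$, $m=2q^j$ and $\Gamma=\Z_{2m}^n$, let $\{t_v\}$ be the standard basis, and use $\rho(mt_v)\le2\rho(q^jt_v)$.

\medskip

It remains to prove \eqref{eq:base}. Call a sequence $\gamma=(x_0,\ldots,x_q)$ in $\Z^q$ a {\em rod} if all its increments lie in $\{\pm1\}^q$ and $x_q-x_0=qe_i$ for some $i$. We note the following extension property:
\begin{itemize}
\item[$(*)$] If a path has at most $q/2$ increments, all lying in $\{\pm1\}^q$ and having $i$-th coordinate $+1$, then it is an initial segment of a rod.
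\end{itemize}
To see this, first extend the path to $q/2$ increments of the same kind. Then repeat these increments with every coordinate other than the $i$-th negated.

For $g:\Z^q\to X$ and a rod $\gamma$, let $d_r=d(g(x_{r-1}),g(x_r))$, and define the defect
\begin{align}
\delta(g,\gamma)&=q\sum_{r=1}^qd_r^2-d(g(x_0),g(x_q))^2\nonumber\\
&=\sum_{r<r'}(d_r-d_{r'})^2+\Big[\Big(\sum_rd_r\Big)^2-d(g(x_0),g(x_q))^2\Big].\label{eq:defect}
\end{align}
Both terms in \eqref{eq:defect} are nonnegative.

Suppose that \eqref{eq:base} fails for every $0<\lambda<1$. Given $\lambda$, choose $\Gamma,\varphi,t_1,\ldots,t_q$ that violate it. For $z\in\Gamma$, put
\[
g_z(x)=\varphi\Big(z+\sum_ix_it_i\Big),\qquad \mathcal E(z)=\E_{\e\in\{\pm1\}^q}\,d(g_z(0),g_z(\e))^2\,.
\]
Let $z$ be uniform in $\Gamma$, and let $\gamma$ be an independent uniform rod with a prescribed starting point. Its direction $i$ is uniform. Given $i$, each increment is uniform among the sign vectors with $i$-th coordinate $+1$. Since $\rho$ is even, it follows that $\E\,d_r^2=\E_\e\,\rho(\sum_i\e_it_i)^2=\E\,\mathcal E(z)$ for every $r$. Hence
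\[
\E\,\delta(g_z,\gamma)=q^2\,\E\,\mathcal E(z)-\frac1q\sum_i\rho(qt_i)^2<(1-\lambda^2)\,q^2\,\E\,\mathcal E(z)\,.
\]
Let $\mathcal R$ be the finite set of rods starting in $[-3q,3q]^q$. Summing over starting points, we find a $z\in\Gamma$ with
\begin{equation}\label{eq:goodz}
\sum_{\gamma\in\mathcal R}\delta(g_z,\gamma)<|\mathcal R|\,(1-\lambda^2)\,q^2\,\mathcal E(z)\,.
\end{equation}
In particular, $\mathcal E(z)>0$. Define a pseudometric on $\Z^q$ by $d_\lambda(x,y)=d(g_z(x),g_z(y))/\sqrt{\mathcal E(z)}$. We now let $\lambda\to1$ with $q$ fixed.

Let $x\in\Z^q\cap[-2q,2q]^q$, and let $\e\ne\e'$ be sign vectors. After interchanging them if necessary, there is an $i$ with $\e_i=-1$ and $\e_i'=1$. By $(*)$, the path $x+\e,\ x,\ x+\e'$ begins a rod in $\mathcal R$. So \eqref{eq:defect} and \eqref{eq:goodz} give
\[
d_\lambda(x,x+\e)=d_\lambda(x,x+\e')+o(1)\,.
\]
We also have $\E_\e\,d_\lambda(0,\e)^2=1$. If all coordinates of $x$ have the same parity, then $x$ is joined to $0$ inside $[-2q,2q]^q$ by at most $2q$ increments from $\{\pm1\}^q$. Consequently $d_\lambda(x,x+\e)=1+o(1)$ for all such $x$ and all $\e$.

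Finally, let $x,y\in Q$ be distinct and put $s=\|x-y\|_\infty\le q/2$. We may assume that $y_i-x_i=s$ for some $i$. All coordinates of $y-x$ are even, so $x$ is joined to $y$ by $s$ increments from $\{\pm1\}^q$, each with $i$-th coordinate $+1$. Extend this path to a rod using $(*)$. Every step of the rod has $d_\lambda$-length $1+o(1)$. By \eqref{eq:defect} and \eqref{eq:goodz}, its endpoints are at $d_\lambda$-distance $q+o(1)$. The triangle inequality now gives $d_\lambda(x,y)=s+o(1)$. Thus $g_z$ embeds $Q$ into $X$ with distortion $1+o(1)$, contradicting the choice of $q$.
\end{proof}

The concentration inequality now follows.

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Let $q=2^\beta$ and $\lambda$ be given by Lemma \ref{lem:MN}. By rescaling $d$, we may assume that $L=1$, so that $f$ has modulus $\omega(t)=t+1/k$. For $1\le r\le R$, put $j=\lfloor(r-1)/\beta\rfloor$ and
\[
(n_r,m_r,A_r)=(q^j,\,2q^j,\,2(\lambda q)^j)\,.
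\]
Then $n_r\le2^{r-1}\le k$, and
\[
A_r\,\omega(3/m_r)=3\lambda^j+2\lambda^jq^j/k\le5\lambda^j\,.
\]
Each value of $j$ occurs for at most $\beta$ values of $r$. Lemma \ref{lem:chain} therefore proves the theorem with $C_X=6+15\beta/(1-\lambda)$.
\end{proof}

Our last task in this section is to pass to the finite set $M_k$. We allow a snowflake exponent for later use.

\begin{lemma}\label{lem:disc}
Let $0<\theta\le1$ and $K>0$. Suppose that for every $L>0$, each map $g:[0,\infty)^k\to X$ with modulus $L(t+1/k)^\theta$ satisfies $\E\,d(g(\eta),g(\eta'))^2\le K^2L^2$. Then for $1\le p\le2$,
\[
\av_p(M_k^\theta,X)\ge\frac{(\log k)^\theta}{16\,(K+4)}\,.
\]
\end{lemma}

\begin{proof}
Put $N=k^3$. Since $e^{-\eta_i}$ is uniform on $(0,1)$, the vector $Z$ with coordinates $Z_i=\log\lceil Ne^{-\eta_i}\rceil$ is uniform on $M_k$. Define $Z'$ from $\eta'$ in the same way. For each $i$,
\[
\pr\left(e^{Z_i}>\frac N2\ \text{ and }\ e^{Z_i'}\le\frac{N}{2\sqrt k}\right)\ge\frac12\cdot\frac1{4\sqrt k}\,.
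\]
Hence $\|Z-Z'\|_\infty\ge\frac12\log k$ with probability at least $1-e^{-\sqrt k/8}\ge\frac18$, and
\begin{equation}\label{eq:far}
\E\,\|Z-Z'\|_\infty^\theta\ge\tfrac1{16}(\log k)^\theta\,.
\end{equation}

Define $\pi:[0,\infty)^k\to M_k$ by $\pi(x)_i=\log\lceil\max\{Ne^{-x_i},k\}\rceil$. The function $t\mapsto\log\max\{Ne^{-t},k\}$ is $1$-Lipschitz, and $0\le\log\lceil u\rceil-\log u\le1/k$ for $u\ge k$. Therefore
\[
\|\pi(x)-\pi(y)\|_\infty\le\|x-y\|_\infty+1/k\,.
\]
Moreover, $\pi(\eta)=Z$ unless $Ne^{-\eta_i}<k$ for some $i$, which has probability at most $k^2/N=1/k$.

Let $f:M_k^\theta\to X$ have Lipschitz constant $L>0$. The hypothesis applies to $g=f\circ\pi$, and $M_k$ has diameter $3\log k\ge1$. Thus
\begin{equation}\label{eq:near}
\E\,d(f(Z),f(Z'))^2\le K^2L^2+\frac2k\,(3\log k)^2L^2\le(K+4)^2L^2\,.
\end{equation}
The lemma follows from \eqref{eq:far}, \eqref{eq:near} and the monotonicity of $L_p$ norms.
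\end{proof}

Theorem \ref{thm:main} follows by combining Theorem \ref{thm:conc} with the case $\theta=1$ of Lemma \ref{lem:disc}.

\section{Embeddings into Hadamard spaces}
\label{sec:hadamard}

For nonpositively curved targets, we can replace Lemma \ref{lem:MN} by a much stronger estimate. Eskenazis, Mendel and Naor \cite[Thm.~5]{EMN19} used nonlinear martingales to prove the following. If $X$ is a Hadamard space, $n\ge1$ and $m\ge 2$ is even, then every $\varphi:\Z_{2m}^n\to X$ satisfies
\begin{equation}\label{eq:EMN}
\frac1n\sum_{v=1}^n\E_x\,d(\varphi(x),\varphi(x+me_v))^2\le\Big(4+\frac m{\sqrt n}\Big)^2\ \E_{x,\e}\,d(\varphi(x),\varphi(x+\e))^2\,,
\end{equation}
where $x\in\Z_{2m}^n$ and $\e\in\{\pm1\}^n$ are uniform and independent.

\begin{proof}[Proof of Theorem \ref{thm:snow}]
By \eqref{eq:EMN}, the space $X$ satisfies $\Cot(4^j,2^{j+1},6)$ for every $j\ge0$. Apply Lemma \ref{lem:chain} with these parameters, taking $j=\lfloor(r-1)/2\rfloor$ at step $r$, and with the modulus $\omega(t)=(t+1/k)^\theta\le1+t$. Since $2^j\le k$, we have $\omega(3/m_r)\le\frac52\cdot2^{-\theta j}$. Hence the right-hand side of \eqref{eq:chain} is at most
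\[
6+90\sum_{j\ge0}2^{-\theta j}\le\frac{186}{\theta}\,,
\]
where we used $1-2^{-\theta}\ge\theta/2$. By rescaling $d$, we see that the hypothesis of Lemma \ref{lem:disc} holds with $K=186/\theta$.
\end{proof}

A discrete version of the same mechanism yields a spectral gap inequality, in which the Lipschitz constant is replaced by an average over edges. Permutations take over the role of the Gumbel interpolation.

\begin{theorem}\label{thm:cayley}
For every integer $H\ge2$, there are a finite symmetric group $\Gamma$ with $\log\log|\Gamma|=O(H\log H)$ and a symmetric probability measure $\nu$ on $\Gamma$ with the following properties. Let $x,y\in\Gamma$ be uniform and let $s$ have law $\nu$, all three being independent.
\begin{enumerate}
\item[(i)] For every Hadamard space $X$ and every $f:\Gamma\to X$,
\[
\E\,d(f(x),f(y))^2\le8000\ \E\,d(f(x),f(xs))^2\,.
\]
\item[(ii)] With probability at least $2/3$, the distance between $x$ and $y$ in the Cayley graph generated by the support of $\nu$ is at least $H$.
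\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=2H$ and $n=m^2$. Let $\Omega$ be the set of pairs $(u,j)$, where $u$ is a word of length $0\le|u|\le H$ in the alphabet $\{1,\ldots,n\}$ and $j\in\Z_{2m}$. Writing $|j|$ for the distance from $j$ to $0$ in the cycle $\Z_{2m}$, define the depth of a point by
\[
h(u,j)=\min\{H,\,|u|+|j|\}\,.
\]
Let $U=\{h<H\}$ and $B=\{h=H\}$. Every point with $|u|=H$ lies in $B$, so $|B|\ge2|U|$.

Let $\Gamma$ be the group of all permutations of $\Omega$. Then $\log\log|\Gamma|\le2\log|\Omega|=O(H\log H)$. Let $S\subseteq\Gamma$ be the symmetric set of permutations that change the depth of every point by at most $1$. It contains the subgroup $\Gamma_B$ of permutations supported on $B$.

The measure $\nu$ will be supported on $S$. This already implies (ii): a uniform permutation sends the point of depth $0$ into $B$ with probability $|B|/|\Omega|\ge2/3$, and such a permutation is not a product of fewer than $H$ elements of $S$.

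For each letter $v$, let $t_v$ be the permutation that sends $(u,j)$ to $(u,j+1)$ when $u$ ends in $v$, and fixes all other points. These permutations have order $2m$ and disjoint supports. For $z\in\Z_{2m}^n$, write $t^z=\prod_vt_v^{z_v}$, and note that $t^\e\in S$ for every $\e\in\{\pm1\}^n$.

\medskip
\noindent
{\bf Claim.} For every letter $v$, each $\sigma\in\Gamma$ is a product, in some order, of $27$ elements of $S$ and $8$ copies of the involution $t_v^m$.

\medskip

Split $U$ into $U^+=\{(u,j):0\le j<H-|u|\}$ and $U^-=U\setminus U^+$. The maps $\kappa(u,j)=(u,j+1)$ and $\iota(u,j)=(u,-j)$ belong to $S$, and $\iota U^-\subseteq U^+$. The assignment
\[
(u,j+1)\mapsto(uv,j),\qquad(u,j)\in U^+,
\]
is injective and preserves depth, so it extends to a depth-preserving permutation $a\in S$. Put $g_+=t_v^m\,a\,\kappa$ and $g_-=g_+\iota$. For $(u,j)\in U^+$ we have $g_+(u,j)=(uv,j+m)$, and $|j+m|=m-j>H$. Therefore $g_\pm U^\pm\subseteq B$.

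Each of the sets $B\cap g_\pm^{-1}B$ has at least $|B|-|U|\ge|U|$ elements. We may thus choose disjoint sets $V^\pm\subseteq B\cap g_\pm^{-1}B$ with $|V^\pm|=|U^\pm|$. Let $\tau_\pm$ be an involution that exchanges $U^\pm$ with $V^\pm$ and fixes everything else. It is supported on $g_\pm^{-1}B$, so $\tau_\pm\in g_\pm^{-1}\Gamma_B\,g_\pm$. Hence $\tau=\tau_+\tau_-$ is a product of $12$ elements of $S$ and $4$ copies of $t_v^m$. It is an involution that exchanges $U$ with $V=V^+\cup V^-$ and fixes $B\setminus V$ pointwise.

Given $\sigma\in\Gamma$, choose a permutation $\sigma'$ that is supported on $U\cup\sigma U$ and agrees with $\sigma$ on $U$. Then $\sigma\in\sigma'\Gamma_B$. Since $|B\setminus V|\ge|U|$, some $b\in\Gamma_B$ maps $\sigma U\setminus U$ into $B\setminus V$. Now $\tau b$ maps $U\cup\sigma U$ into $B$, so $\sigma'\in b^{-1}\tau\,\Gamma_B\,\tau b$. It follows that $\sigma\in\Gamma_B\,\tau\,\Gamma_B\,\tau\,\Gamma_B$, which proves the claim.

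\medskip

Fix one such factorization for each pair $(v,\sigma)$. Choose $v$, $\sigma$ and $\e\in\{\pm1\}^n$ uniformly and independently, and let $s_1,\ldots,s_{27}\in S$ be the corresponding factors. Let $\nu$ be the symmetrization of the mixture that gives weight $1/227$ to the law of each $s_i$ and weight $200/227$ to the law of $t^\e$.

Given $f:\Gamma\to X$, put $\rho(g)=(\E_x\,d(f(x),f(xg))^2)^{1/2}$. Then $\rho(g^{-1})=\rho(g)$ and $\rho(gg')\le\rho(g)+\rho(g')$. Applying \eqref{eq:EMN} to the map $z\mapsto f(xt^z)$ and averaging over $x$ yields
\[
\E\,\rho(t_v^m)^2\le25\ \E\,\rho(t^\e)^2\,.
\]
By the claim and the Cauchy--Schwarz inequality,
\begin{align*}
\E\,d(f(x),f(y))^2=\E\,\rho(\sigma)^2
&\le35\Big(\sum_{i=1}^{27}\E\,\rho(s_i)^2+8\ \E\,\rho(t_v^m)^2\Big)\\
&\le35\cdot227\ \E\,d(f(x),f(xs))^2\,.
\end{align*}
Since $35\cdot227\le8000$, this proves (i).
\end{proof}

\end{document}
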